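# Stability of standing holes with and without a shelf in Ginzburg–Landau perturbations of the defocusing nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under a weak Ginzburg–Landau perturbation, the dark soliton of the defocusing nonlinear Schrödinger equation continues into a one-parameter family of standing holes. Kapitula and Rubin studied the one member of this family that is a regular perturbation. They left open the stability of the others, which carry a long shelf. We determine the spectral stability of the family for a general smooth gain law. The results are uniform as the perturbation and the asymptotic wavenumber tend to zero together, and they also cover shelves of finite height. A shelf can destabilize a stable hole, and it can stabilize an unstable one. For the regular wave our criterion corrects the earlier one and yields spectrally stable sources. The stable sinks are shown to be nonlinearly stable. The proof reduces the Evans function near the branch point to a scalar Riccati equation, which is controlled along the whole shelf by the Schwarz–Pick lemma.

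## 1. Introduction

An ideal fibre with normal dispersion is modelled by the defocusing nonlinear Schrödinger equation (NLS)
$$i\phi_t-\tfrac12\phi_{xx}-\phi+|\phi|^2\phi=0,\tag{1.1}$$
whose standing dark soliton is $\Phi(x)=\tanh x$. Once filtering, loss and amplification are included, the model becomes
$$i\phi_t-\tfrac12\phi_{xx}-\phi+|\phi|^2\phi=i\epsilon\Big(\tfrac12 d\,\phi_{xx}+[G(|\phi|^2)-\sigma]\phi\Big).\tag{1.2}$$
Here $0<\epsilon\ll1$ and $d>0$. The gain $G$ is smooth and real with $G(1)=0$, so $\sigma$ is the net loss at unit intensity. The cubic–quintic equation of Kapitula and Rubin [11] is the case
$$d=d_1,\qquad G(\rho)-\sigma=d_2+d_3\rho+d_4\rho^2.\tag{1.3}$$

A *hole* is an odd steady state $r(x)e^{i\int_0^x\psi}$ whose core is close to $\Phi$ and which tends to wave trains with wavenumbers $\pm k$. Their intensity $\rho_k$ satisfies
$$\rho_k=1-\tfrac12k^2,\qquad \sigma=G(\rho_k)-\tfrac12dk^2,\tag{1.4}$$
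and we use $k$ rather than $\sigma$ as the parameter. For one value of $|k|$ the local wavenumber $\psi$ reaches its limit inside the core, and the hole is a regular perturbation of $\Phi$. For all other values it adjusts slowly, and the profile has a *shelf*. A hole is a *source*, a *sink* or a *contact defect* according as the asymptotic group velocities point outwards, point inwards or vanish [15].

The existence of holes is well understood [6, 11]. Their stability has mostly been studied formally, by adiabatic methods [3, 10, 12] and by matched expansions [14, 17]. The last two papers also treat the interaction of a hole with a distant shock. Kapitula and Rubin [11] introduced the Evans function into the problem. They considered only the regular wave, and posed the effect of the shelf as an open question. Beck et al. [2] proved that spectrally stable sources are nonlinearly stable when the quintic term is small. They described the spectral results of [11, 16] as partial, and asked for an asymptotic regime in which spectral stability can be verified.

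To state our results, set
$$\beta=-G'(1),\qquad \gamma=-\int_0^1G(s^2)\,ds,\qquad \chi=\gamma+\tfrac23d,\qquad \Gamma=d-\beta,$$
$$\psi_+=\tfrac23d-2\int_0^1\frac{s^2G(s^2)}{1-s^2}\,ds,\qquad A=\frac{2\beta\chi}{\gamma\Gamma}.$$
In the case (1.3),
$$\beta=-(d_3+2d_4),\quad \gamma=\tfrac23(d_3+\tfrac65d_4),\quad \Gamma=d_1+d_3+2d_4,\quad \psi_+=\tfrac23(d_1+d_3+\tfrac85d_4).$$
We call a hole *stable* if the $L^2$ spectrum of the linearization lies in $\{\operatorname{Re}\lambda<0\}\cup\{0\}$, and *unstable* if there is an eigenvalue with positive real part.

For small $k$ the family is as follows (Lemma 2.1). If $\Gamma\psi_+<0$, there is a sink for each $k\ne0$ and a contact defect for $k=0$. If $\Gamma\psi_+>0$, there is a source at $|k|=k_s=\epsilon|\psi_+|+O(\epsilon^2)$ and a sink for each $|k|>k_s$.

**Theorem 1.1.** *Suppose that $\beta>0$ and $\gamma\Gamma\psi_+\neq0$. There is a constant $C$ such that the following holds whenever $\epsilon+|k|$ is sufficiently small.*

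*i) If $\gamma<0$, every hole is unstable, with a real eigenvalue $-\gamma\epsilon\,(1+O(\epsilon+|k|))$.*

*ii) If $\gamma>0$ and $\Gamma>0$, the source, when it exists, is stable. Every other hole has a positive eigenvalue.*

*iii) If $\gamma>0$, $\Gamma<0$ and $\psi_+>0$, every hole is stable.*

*iv) If $\gamma>0$, $\Gamma<0$ and $\psi_+<0$, then $A<-2$. Set $k_H=\epsilon|\psi_+|\sqrt{-A/2}$. The hole is stable for $|k|\ge k_H+C\epsilon^2$ and unstable for $k_s\le|k|\le k_H-C\epsilon^2$. Near $k_H$ the instability is oscillatory. The source has the positive eigenvalue*
$$\lambda=\frac{A(A+2)\Gamma^2\psi_+^2}{2\beta}\,\epsilon^3+O(\epsilon^4).\tag{1.5}$$

For a shelf of finite height we fix $k\ne0$ and assume that $k^2<2/3$ and
$$\frac{G(\rho)-G(\rho_k)}{\rho-\rho_k}+d\neq0,\qquad -\sqrt\rho\,G'(\rho)>d|k|\qquad(\rho_k\le\rho\le1).\tag{1.6}$$
The first condition ensures that the shelf reaches the wave train $k$ without meeting another one. The second makes the background stable along the shelf. For (1.3) with $d_4\le0$ it reduces to the case $\rho=\rho_k$, which is the Eckhaus condition for the asymptotic wave train.

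**Theorem 1.2.** *Under these assumptions, let $\sigma$ be given by (1.4) and set*
$$\sigma_c=\max\{0,\,-\gamma/2,\,-\chi\}.$$
*For small $\epsilon$ the hole is a sink. It is stable if $\sigma>\sigma_c$ and unstable if $\sigma<\sigma_c$. Every eigenvalue with $\operatorname{Re}\lambda\geq0$ has the form $\epsilon(\ell+o(1))$, where*
$$\ell^2+(\gamma+2\sigma)\ell+2\sigma(\chi+\sigma)=0,\tag{1.7}$$
*and every root with $\operatorname{Re}\ell>0$ produces such an eigenvalue.*

**Theorem 1.3.** *Let $\phi_0$ be a hole that is stable by Theorem 1.1 or 1.2, and let $\eta>0$ be sufficiently small.*

*i) If $\phi_0$ is a sink, there are $C,\nu>0$ such that each solution of (1.2) for which $\|\cosh(\eta x)(\phi(0)-\phi_0)\|_{H^1}$ is small exists globally and satisfies*
$$\|\cosh(\eta x)(\phi(t)-\phi_0)\|_{H^1}\le Ce^{-\nu t}\|\cosh(\eta x)(\phi(0)-\phi_0)\|_{H^1}.$$

*ii) If $\phi_0$ is a source, then in $L^2$ with weight $\operatorname{sech}\eta x$ zero is an eigenvalue of algebraic multiplicity two. The remaining spectrum lies in a half-plane $\operatorname{Re}\lambda\le-\nu<0$.*

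**Remark 1.4.** In the case (1.3), with $\beta>0$ and $\gamma\Gamma\psi_+\ne0$, the regular wave is stable if and only if
$$d_3+\tfrac65d_4>0\quad\text{and}\quad d_1+d_3+\tfrac85d_4>0.$$
This differs from Theorem 1.4 of [11], for reasons given in Section 5.4. All references to [11] are to the arXiv version.

**Remark 1.5.** The shelf destabilizes the hole in Theorem 1.1(ii) and stabilizes it in Theorem 1.1(iv). A finite shelf can even remove the $O(\epsilon)$ instability. To see this, take $\Gamma<0$ and a small fixed $k$, so that $\sigma>0$. Then Theorem 1.2 gives stability for slightly negative $\gamma$. For the cubic equation, on the other hand, $\chi=\frac23\Gamma$ and $\sigma=-\frac12\Gamma k^2$. Hence $\gamma<0$ and $\sigma(\chi+\sigma)<0$, and all these holes are unstable.

**Remark 1.6.** Theorem 1.3(ii) is the spectral property assumed in [2]. The nonlinear theorem there is stated for a small quintic term, whereas our stable sources need $|d_4|$ comparable with $d_3$. We therefore make no nonlinear claim for sources. We do not treat $d=0$, where $A$ takes the degenerate value $-2$. We also leave aside the nearly real equation of [11], whose holes are unstable [2]: the operator $\frac12\partial_x^2+1-\Phi^2$ has the eigenfunction $\operatorname{sech}x$ with eigenvalue $\frac12$.

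Section 2 constructs the holes. Section 3 shows that unstable eigenvalues can occur only near the origin, and Section 4 computes the Evans function there. Its zeros are located in Section 5. Theorem 1.2 is proved in Section 5.1, Theorem 1.1 in Section 5.2 and Theorem 1.3 in Section 5.3.

## 2. Existence and persistence

The two theorems are treated together. The parameters $(\epsilon,k)$ lie near $(0,k_*)$, where $k_*=0$ for Theorem 1.1 and $k_*\neq0$ for Theorem 1.2. Put $\mu=\epsilon+|k|$. Positive constants $C,c_0$ are independent of $\epsilon$, $k$ and $\lambda$. "Smooth" means differentiable to a fixed high order.

Divide (1.2) by $1+i\epsilon d$ and rescale time by $1+\epsilon^2d^2$. This affects none of the formulas in Section 1, and gives
$$(i+\epsilon d)\phi_t=\tfrac12\phi_{xx}+(f+i\epsilon g)(|\phi|^2)\,\phi,$$
$$g(\rho)=\frac{G(\rho)-G(\rho_k)+d(\rho-\rho_k)}{1+\epsilon^2d^2},\qquad f(\rho)=1-\rho+\epsilon^2d\,g(\rho).$$
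Note that $g_\rho+df_\rho=G'$. With $\rho=r^2$, steady states correspond to solutions $U=(r,s,\psi)$ of
$$r'=s,\qquad s'=r\psi^2-2rf,\qquad \psi'=-2s\psi/r-2\epsilon g.\tag{2.1}$$
The variable $j=\rho\psi$ is slow, since $j'=-2\epsilon\rho g$. At $\epsilon=0$ there is a curve of equilibria $\rho=1-\psi^2/2$, $s=0$. Its normal eigenvalues are $\pm2\sqrt c$, where
$$c=\rho-\psi^2=1-\tfrac32\psi^2=dj/d\psi.$$

Let $I$ be a compact interval slightly larger than $[-|k_*|,|k_*|]$, and cut off the equation for $j'$ outside $I$. By Fenichel's theorem [7] the curve persists as a compact invariant manifold $\mathcal M$ with a stable foliation. Both are smooth in $(\epsilon,k)$, for either sign of $\epsilon$. The wave trains $\psi=\pm k$ lie on $\mathcal M$, so over $I$ the flow on $\mathcal M$ is
$$\psi'=\epsilon(\psi^2-k^2)J(\psi),\qquad J|_{\epsilon=0}=\frac\rho c\left(\frac{G(\rho)-G(\rho_k)}{\rho-\rho_k}+d\right).\tag{2.2}$$
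The smooth function $J$ does not vanish on $I$. At $\epsilon=0$ we have $J(0)=\Gamma$ if $k=0$, and $J(0)=-2\sigma/k^2$ otherwise. We choose the sign of $k$ so that $kJ\le0$.

The solutions with $\phi(0)=0$ and $\phi'(0)=a>0$ have smooth odd $r$ and $\psi$. At $\epsilon=0$ they lie in the plane $j=0$ and have energy $s^2+2r^2-r^4=a^2$. The stable manifold of $\mathcal M$ meets this plane at energy one, so the family crosses it transversally at $a=1$. The implicit function theorem gives a smooth $a(\epsilon,k)$ for which $U$ lies on the stable manifold.

Fix $\omega>0$ with $2\omega<\min_I\sqrt c$. The stable foliation provides a solution $\hat U=(\hat r,\hat s,\hat\psi)$ on $\mathcal M$ such that
$$U-\hat U=O(e^{-3\omega x}),\qquad x\geq0,\tag{2.3}$$
with the same bound for parameter derivatives. Write $\psi_0=\hat\psi(0)$.

At $\epsilon=0$ we have $U=(\Phi,\Phi',0)$ and $\psi_0=0$. Set
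$$L_+=\tfrac12\partial_x^2+1-3\Phi^2,\qquad L_-=\tfrac12\partial_x^2+1-\Phi^2.$$
Then $\partial_\epsilon r$ is an odd solution of $L_+p=0$ with slow growth, so it vanishes. The equation for $j$ gives
$$\psi_1:=\partial_\epsilon\psi|_{\epsilon=0}=-2\Phi^{-2}\int_0^xg(\Phi^2)\Phi^2\,dx.$$
Integrating by parts with $\Phi'\Phi^{-3}=-\frac12(\Phi^{-2}-1)'$, we find
$$\int_0^\infty\frac{\Phi'\psi_1}{\Phi}\,dx=-\int_0^1g(s^2)\,ds=\chi+\sigma.\tag{2.4}$$
For $k=0$ we have $\psi_1(\infty)=\psi_+$. Hence $\psi_0=O(\epsilon)$ in general, and $\psi_0=\epsilon(\psi_++O(\mu))$ when $k_*=0$. Finally, define
$$m=-\epsilon kJ(\psi_0)\ge0,\qquad h=-\epsilon\psi_0J(\psi_0).\tag{2.5}$$

By (1.2), the wave train with wavenumber $k$ has group velocity $-k(G'+d)/G'$, which has the sign of $kJ$. The scalar flow (2.2) now gives the following description.

**Lemma 2.1.** *If $m+h>0$, then $\hat\psi$ tends monotonically to $k$. The hole is then a sink if $k\neq0$ and a contact defect if $k=0$. If $m+h=0$, then $\hat\psi\equiv-k$ and the hole is a source. If $m+h<0$, then $\hat\psi$ leaves $I$. For each hole,*
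$$\sup|\hat\psi'|+\int_0^\infty|\hat\psi''|\le C\epsilon,\qquad\int_0^\infty|\hat\psi'|\le C\mu.\tag{2.6}$$

When $k_*\ne0$ we always have $m+h\ge c_0\epsilon$. When $k_*=0$, the equation $k+\psi_0=0$ has the unique solution $k=-\epsilon\psi_++O(\epsilon^2)$, and this has the chosen sign exactly when $\Gamma\psi_+>0$. This is the family described in Section 1. The regular wave is the one with $\psi_0=\pm k$.

## 3. Spectrum away from the branch point

### 3.1. The linearized problem

Write $\phi=(r+p+iq)e^{i\int_0^x\psi}$. The eigenvalue problem is
$$\begin{aligned}\tfrac12p''+\Big(2\rho f_\rho-\frac{r''}{2r}\Big)p-\psi r\,(q/r)'&=\lambda(\epsilon dp-q),\\ \tfrac12q''-\frac{r''}{2r}\,q+\psi r\,(p/r)'+2\epsilon\rho g_\rho\,p&=\lambda(p+\epsilon dq).\end{aligned}\tag{3.1}$$
The coefficients are smooth, and the system commutes with $x\mapsto-x$. We may therefore work on $x\ge0$, with Dirichlet conditions for odd eigenfunctions and Neumann conditions for even ones.

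Let $\mathcal A(\psi)$ be the matrix of the first-order system for $Y=(p,q,p',q')$ obtained by dropping the terms with $r'$ and $r''$ and freezing the coefficients at a point of $\mathcal M$. At the limiting wave train it is the asymptotic matrix of (3.1).

**Lemma 3.1.** *For $\psi\in I$, $\operatorname{Re}\lambda\ge0$ and $\lambda\ne0$, the matrix $\mathcal A(\psi)$ has two eigenvalues strictly on each side of the imaginary axis.*

*Proof.* The number $i\xi$ is an eigenvalue if and only if
$$(1+\epsilon^2d^2)\lambda^2+(\epsilon B-2i\psi\xi)\lambda+\xi^2(\tfrac14\xi^2-\rho f_\rho-\psi^2)+2i\epsilon\rho g_\rho\psi\xi=0,\tag{3.2}$$
where $B=d\xi^2-2\rho G'(\rho)$. For $\xi=0$ one root is zero and the other is negative.

Let $\xi\neq0$ be real. A quadratic $a\lambda^2+(b_1+ib_2)\lambda+c_1+ic_2$ with $a,b_1>0$ has both roots in the open left half-plane if $b_1^2c_1+b_1b_2c_2-ac_2^2>0$. For (3.2) this expression, divided by $\epsilon^2\xi^2$, equals
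$$B^2(\tfrac14\xi^2+\rho)-d^2\psi^2(\xi^2+2\rho)^2+O(\epsilon^2)(1+\xi^4).$$
It is positive. Indeed, $B\ge\min(d,-G')(\xi^2+2\rho)$, and on $I$ we have both $\rho>\psi^2$ and $\rho G'^2>d^2\psi^2$.

Thus no eigenvalue is imaginary. The count follows by letting $\lambda\to+\infty$. ∎

In particular, the linearization minus $\lambda$ is Fredholm of index zero for these $\lambda$, and it remains only to locate the eigenvalues.

### 3.2. The unperturbed problem

At $\epsilon=0$, (3.1) reads $L_+p=-\lambda q$, $L_-q=\lambda p$. Its solutions are the known squared Jost functions [4, 13]. If $\lambda\ne0$ and $\nu^4-4\nu^2+4\lambda^2=0$, substitution confirms the solution
$$p=\frac{\nu}{2\lambda}e^{-\nu x}(\nu\Phi+\tfrac12\nu^2-\Phi'),\qquad q=e^{-\nu x}(\Phi+\tfrac12\nu),\tag{3.3}$$
for which
$$Y(0)=\Big(\frac{\nu(\nu^2-2)}{4\lambda},\ \frac\nu2,\ \lambda,\ 1-\frac{\nu^2}2\Big).$$
Take two roots with $\nu_1^2+\nu_2^2=4$, so that $\nu_1\nu_2=\pm2\lambda$. The Dirichlet and Neumann determinants of the corresponding solutions are
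$$\pm\tfrac14(\nu_1^2-\nu_2^2)\qquad\text{and}\qquad\tfrac12\lambda(\nu_1^2-\nu_2^2).\tag{3.4}$$
In $\operatorname{Re}\lambda\geq0$, $\lambda\neq0$, these vanish only at $\lambda=1$, where $\nu_1=\nu_2=\sqrt2$. There the second solution is replaced by a divided difference. This cancels the factor $\nu_1-\nu_2$ and leaves nonzero determinants.

### 3.3. Exclusion of eigenvalues

The coefficients of (3.1) do not converge at a rate that is uniform in $\epsilon$. We use a form of Levinson's argument that does not need such a rate. By (2.3), the system can be written as
$$Y'=[\mathcal A(\hat\psi)+\hat\psi'\mathcal B(\hat\psi)+\mathcal E(x)]Y.\tag{3.5}$$
Here $\mathcal B$ collects the terms with $\hat r'$ and $\hat r''$, and $\mathcal E=O(e^{-3\omega x})$. Neither depends on $\lambda$. The derivatives $p',q'$ are not multiplied by any entry of $\mathcal B$, and the entries of $\mathcal E$ that multiply them are $O(\epsilon e^{-3\omega x})$.

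**Lemma 3.2.** *Consider a system (3.5) on $x\ge L$, with $\hat\psi$ satisfying (2.6) and with $\mathcal A,\mathcal B$ bounded in $C^2(I)$. Suppose that the eigenvalues of $\mathcal A$ are at least $c_0$ apart and that none is imaginary. Let $\Pi$ be the unstable projection of $\mathcal A(\hat\psi(L))$. If $\epsilon'=\epsilon+\int_L^\infty|\mathcal E|$ is small, every bounded solution satisfies*
$$|\Pi Y(L)|\le C\epsilon'|Y(L)|.$$
*The constant does not depend on the distance of the eigenvalues from the imaginary axis.*

*Proof.* Diagonalize $\mathcal A(\hat\psi)$ smoothly, with eigenvalues $\nu_i$. This changes $\mathcal B$ into some $\tilde{\mathcal B}$. Then apply the transformation $\mathrm{id}+\hat\psi'T$, where $T_{ij}=\tilde{\mathcal B}_{ij}/(\nu_j-\nu_i)$ for $i\ne j$ and $T_{ii}=0$. The result is a diagonal system with entries $\nu_i+\hat\psi'\tilde{\mathcal B}_{ii}$, plus a remainder of size $O(|\hat\psi''|+\hat\psi'^2+|\mathcal E|)$. The remainder has $L^1$ norm $O(\epsilon')$.

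The stable diagonal propagators are bounded forwards, and the unstable ones backwards, by $\exp(C\int|\hat\psi'|)\le C$. Apply variation of constants, integrating the stable components from $L$ and the unstable ones from infinity. This gives first $\sup|Y|\le C|Y(L)|$ and then the stated estimate. ∎

**Lemma 3.3.** *Given $\delta>0$, there are no eigenvalues with $\operatorname{Re}\lambda\ge0$ and $|\lambda|\ge\delta$ once $(\epsilon,k)$ is close enough to $(0,k_*)$.*

*Proof.* Suppose there is a sequence of such eigenvalues with $(\epsilon,k)\to(0,k_*)$ and $\lambda\to\lambda_*$. We may assume that the eigenfunctions have fixed parity and that $|Y(0)|=1$.

First let $\lambda_*=i\theta\neq0$. At $\epsilon=0$, (3.2) becomes $(\theta-\psi\xi)^2=\xi^2(\rho+\xi^2/4)$. The functions $\psi\xi\pm\xi\sqrt{\rho+\xi^2/4}$ have nonvanishing derivatives, because $\rho>\psi^2$. So there are two simple real roots and one nonreal conjugate pair, and Lemma 3.2 applies for every large $L$.

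Along a subsequence the eigenfunctions converge locally to a nonzero solution $Y_*$ of the unperturbed problem, with
$$|\Pi Y_*(L)|\le Ce^{-3\omega L}|Y_*(L)|.$$
Here $\Pi$ is the limit of the unstable projections. By Lemma 3.1 it selects the growing mode and one of the two oscillatory modes. Letting $L\to\infty$ shows that $Y_*$ is a combination of the other two solutions (3.3). This contradicts (3.4).

If $\operatorname{Re}\lambda_*>0$, the matrices $\mathcal A$ are uniformly hyperbolic by (3.2). The same estimate then follows from block diagonalization and the roughness of exponential dichotomies [5]. Thus $Y_*$ decays, which again contradicts (3.4).

If $\lambda_*=\infty$, use $X=|\lambda|^{1/2}x$ and assume that $\lambda/|\lambda|\to\ell$. In these variables $\int|\mathcal E|\,dX\to0$, and $\mathcal A$ tends to the matrix of
$$(p\pm iq)_{XX}=\pm2i\ell\,(p\pm iq).$$
Its four eigenvalues are distinct, and at most one of the two pairs is imaginary. By Lemma 3.1, and Lemma 3.2 with $L=0$, the limiting solution contains at most one exponential from each pair. Such a solution has zero Dirichlet or Neumann data only if it vanishes. ∎

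## 4. Perturbation calculations at the branch point

From now on $|\lambda|\le\delta$, with $\delta$ small, and
$$\tau=|\lambda|+\epsilon.$$

### 4.1. Preliminaries

For $x\ge1$ put $b=q/r$ and $\zeta=(p,p',b')$. Let $V$ be the vector field (2.1), cut off as in Section 2. Then (3.1) is equivalent to
$$\zeta'=DV(U)\zeta+2\lambda\,(0,\ \epsilon dp-rb,\ p/r+\epsilon db)^T,\qquad b'=\zeta_3.\tag{4.1}$$

Consider (4.1) over orbits on $\mathcal M$. At $\lambda=\epsilon=0$ it has constant coefficients, with eigenvalues $0,0,\pm2\sqrt c$. An invariant splitting with separated growth rates persists under small perturbations. The bundles are $C^n$ if the gap exceeds $n$ times the expansion rate of the base flow [9], which is $O(\epsilon)$ here. So there is a smooth two-dimensional centre bundle over $\mathcal M$. It is obtained by a contraction, hence is analytic in $\lambda$, and it is real for real $\lambda$.

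At $\lambda=0$ this bundle is spanned by the tangent to $\mathcal M$ and the $b$-axis. Therefore, on the bundle, $(p,p')$ is a linear function of $(b',\lambda b)$ with smooth coefficients, and the flow has the form
$$b''=P(\hat\psi,\lambda)\,b'+\lambda Q(\hat\psi,\lambda)\,b,\qquad P_0:=P|_{\lambda=0}=\epsilon\,\partial_\psi[(\psi^2-k^2)J].\tag{4.2}$$

**Lemma 4.1.** *The solutions of (3.1) on $x\geq0$ that are $O(e^{\omega x})$ form a three-dimensional space $\mathcal X$, parametrized by $(p,q,q')(0)$. To each corresponds a unique solution $\hat b$ of (4.2) with*
$$(b,b')-(\hat b,\hat b')=O(e^{-2\omega x}).$$
*The solution decays if and only if $(\hat b,\hat b')$ does. All these objects are smooth in $(\epsilon,k)$ and analytic in $\lambda$, and the bounds hold for parameter derivatives.*

*Proof.* Centre solutions $\hat Z$ of (4.1) over $\hat U$, and their parameter derivatives, are $O(e^{\omega x})$. Seek a solution over $U$ in the form $\hat Z+\tilde Z$. By (2.3), $\tilde Z$ satisfies (4.1) with a forcing term $O(e^{-2\omega x})$.

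The rate $-2\omega$ lies strictly between the fast decay rate and the centre rates. Variation of constants therefore gives a solution $\tilde Z=O(e^{-2\omega x})$, unique up to the fast decaying solution. It can be chosen to depend on the parameters as claimed. We obtain three independent solutions in this way, and any solution outside their span grows faster than $e^{4\omega x}$. The function $\hat b$ is unique because no nonzero centre solution is $O(e^{-2\omega x})$.

At $\lambda=\epsilon=0$, the space $\mathcal X$ is spanned by $(p,q)=(\Phi',0)$, $(0,\Phi)$ and $(0,x\Phi-1)$. These have independent values of $(p,q,q')(0)$, and this persists for nearby parameters. ∎

### 4.2. Calculations for the shelf

In this subsection everything is evaluated on $\mathcal M$, and hats are omitted. The symbol $O(\tau^2)$ denotes a smooth function that vanishes to second order in $(\lambda,\epsilon)$, or a linear form in $(b',\lambda b)$ with such coefficients.

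At $\epsilon=0$, the numbers $P$ and $-\lambda Q$ are the sum and product of the two small roots $\nu_\pm$ of
$$(\lambda-\psi\nu)^2=\nu^2(\rho-\nu^2/4).$$
These roots are odd in $\lambda$. Hence $P,Q=O(\tau)$, and each $x$-derivative of a linear form in $(b',\lambda b)$ gains a factor $\tau$. The first equation of (3.1) then gives
$$2rp=\lambda b-\psi b'+O(\tau^2).$$
With $\Theta=(\rho g)_\rho$, the second equation is exactly
$$(\rho b'+2rp\,\psi)'=(\lambda-2\epsilon\Theta)\,2rp+2\epsilon d\rho\lambda b.$$
Eliminating $p$, we obtain
$$cP=-c'-2\psi(\lambda-\epsilon\Theta)+O(\tau^2),\qquad cQ=\lambda+2\epsilon(d\rho-\Theta)-\psi'+O(\tau^2).$$
Put $D=P-P_0=\lambda(-2\psi/c+O(\tau))$, and define $R$ by
$$\lambda R=\lambda Q+\tfrac14D^2+\tfrac12P_0D-\tfrac12D'.$$
The terms containing $c'$ and $\psi'$ cancel, leaving
$$R=\frac{\rho}{c^2}(\lambda+2\epsilon W)+O(\tau^2),\qquad W=dc-\Theta=-\rho G'-d\psi^2-g,\tag{4.3}$$
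where $W$ is evaluated at $\epsilon=0$.

We claim that $W\ge c_0$ on $I$. For $k_*=0$ this follows from $W=\beta$ at $\psi=k=0$. For $k_*\ne0$ and $|\psi|\le|k|$, (1.6) gives $-\rho G'>dk^2$. It also shows that $G$ is decreasing, so $g\le d(\rho-\rho_k)=\frac12d(k^2-\psi^2)$. Hence $W>\frac12d(k^2-\psi^2)\ge0$, and we shrink $I$ if necessary.

At $\epsilon=0$, the function $R=(\nu_+-\nu_-)^2/(4\lambda)$ is odd in $\lambda$ and real on the real axis. So it is imaginary on the imaginary axis, and by (4.3) its derivative has positive real part. Since $R=R|_{\epsilon=0}+\epsilon(2\rho W/c^2+O(\tau))$, it follows that
$$\operatorname{Re}R>0\qquad\text{for }\operatorname{Re}\lambda\ge0.\tag{4.4}$$

We can now find the decaying solution of (4.2). Let $\operatorname{Re}\lambda\ge0$, and exclude the case $\lambda=m=0$. The ratio $M=-b'/b$ satisfies
$$M'=M^2+PM-\lambda Q.$$
At $\lambda=0$, the function $b=\psi-k$ solves (4.2), which gives the Riccati solution $M_0=-\epsilon(\psi+k)J$. With $w=J(\psi)/J(\psi_0)>0$ we have $2M_0+P_0=2mw+w'/w$. The substitution
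$$M=M_0-\tfrac12D+\lambda wN\tag{4.5}$$
therefore leads to
$$N'=w\,(\lambda N^2+2mN-S),\qquad S=R/w^2.\tag{4.6}$$

*The backward flow preserves the right half-plane.* Write $N=y_2/y_1$, where $y_1'=-w\lambda y_2$ and $y_2'=w(2my_2-Sy_1)$. Then
$$(\operatorname{Re}y_2\bar y_1)'=w\big(2m\operatorname{Re}y_2\bar y_1-\operatorname{Re}S\,|y_1|^2-\operatorname{Re}\lambda\,|y_2|^2\big).$$
By (4.4), positivity of $\operatorname{Re}y_2\bar y_1$ propagates backwards. The Schwarz–Pick lemma then shows that the backward flow does not increase Poincaré distances in $\operatorname{Re}N>0$. This contraction property of Riccati flows is classical.

*The frozen equation has a rest point well inside the half-plane.* For a root $N$ of the right side of (4.6), put $\tilde\kappa=m+\lambda N$. Then $\tilde\kappa^2=m^2+\lambda S$ and
$$2\operatorname{Re}\tilde\kappa\,\operatorname{Re}N=\operatorname{Re}S+\operatorname{Re}\lambda\,|N|^2>0.$$
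So exactly one root has positive real part. It is $N_+=S/(m+\tilde\kappa)$, where $\tilde\kappa$ is the principal square root. We claim that
$$|\arg N_+|\le\tfrac\pi2-c_0,\qquad |\tilde\kappa|^2\asymp m^2+|\lambda|\tau.\tag{4.7}$$

By (4.3), $S=(a_1\lambda+a_2\epsilon)(1+O(\tau))$ with $a_1,a_2\in[c_0,C]$. Also $m\le C\epsilon$. If $|\lambda|\ge K\epsilon$ with $K$ large, then $N_+$ is close to $\sqrt{a_1}$ and (4.7) is clear. If $|\lambda|\le K\epsilon$, take $\operatorname{Im}\lambda\ge0$ without loss of generality. Up to errors $O(\tau)$, we then have
$$0\le\arg S\le\tfrac\pi2-c_0,\qquad 0\le\arg(\lambda S)\le\pi-c_0.$$
The second bound gives the estimate for $|\tilde\kappa|$, and it gives $0\le\arg(m+\tilde\kappa)\le(\pi-c_0)/2$ up to the same errors. Subtracting the two arguments proves (4.7).

*The solution follows the rest point.* By (4.7),
$$\left|\frac{dN_+}{N_+}\right|=\left|\frac{m+\tilde\kappa}{2\tilde\kappa}\right|\left|\frac{dS}{S}\right|\le C\left|\frac{dS}{S}\right|.\tag{4.8}$$
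Since $|\partial_\psi S|\le C|S|$, the curve $x\mapsto N_+$ has Poincaré length at most $C\int|\psi'|\le C\mu$.

Approximate (4.6) by equations with piecewise constant coefficients and use the contraction property on each piece. This shows that, in backward time, the distance from a solution to $N_+$ grows by at most the length that $N_+$ travels. Hence the solutions that equal $N_+$ at $x=T$ converge as $T\to\infty$, uniformly in $\lambda$. Their limit $N$ tends to $N_+$ at infinity, is analytic in $\operatorname{Re}\lambda>0$ and continuous up to the axis, and satisfies
$$\operatorname{dist}\big(N(0),N_+(\psi_0)\big)\le C\mu.\tag{4.9}$$
The limit of the corresponding $M$ is the rest point of larger real part. By Lemma 3.1 that real part is positive for $\lambda\neq0$, so $b=\exp(-\int M)$ is the decaying solution.

From here on $M$ denotes the value at $x=0$. There we have $w=1$, $M_0=m+h$ and $D=O(\lambda\tau)$.

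**Lemma 4.2.** *Let $\operatorname{Re}\lambda\ge0$ and $0<|\lambda|\le\delta$. A solution of (4.2) decays if and only if $b'(0)+Mb(0)=0$. Moreover $|M|\le C\tau$, and:*

*a) If $k_*\ne0$, then $|M|\ge c_0\tau$.*

*b) If $k_*=0$, then*
$$M=m+h+z\,(1+O(\mu+|\lambda|)),\qquad z=\kappa-m,\qquad \kappa=\sqrt{m^2+2\epsilon\beta\lambda+\lambda^2}.\tag{4.10}$$
*Here $\operatorname{Re}z\ge0$ and $|\lambda|\le C|z|\le C\sqrt{|\lambda|\tau}$.*

*Proof.* In case (a), $m$ and $m+h$ are comparable with $\epsilon$. By (4.7) and (4.9), $N(0)$ lies in a fixed compact subset of the open right half-plane. So $|\lambda N(0)|\asymp|\lambda|$ and $|\arg(\lambda N(0))|\le\pi-c_0$. Thus $|M|\asymp\tau$ by (4.5).

In case (b), the identity $z(\kappa+m)=\lambda(\lambda+2\epsilon\beta)$ and the bounds $|z|\le|\kappa+m|\le C\tau$ give the estimates for $|z|$. At $x=0$ we have $S=(\lambda+2\epsilon\beta)(1+O(\mu+|\lambda|))$. Formula (4.10) now follows from (4.5), (4.8) and (4.9).

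Finally, $m<\epsilon\beta$, so $\kappa^2=(\lambda+e_1)(\lambda+e_2)$ with $e_1,e_2\ge0$ and $e_1e_2=m^2$. The inequality $\operatorname{Re}\sqrt{z_1z_2}\ge\sqrt{\operatorname{Re}z_1\operatorname{Re}z_2}$, valid in the right half-plane, gives $\operatorname{Re}\kappa\ge m$. ∎

### 4.3. Calculations for the core

Let $Y_1,Y_2,Y_3\in\mathcal X$ be the solutions whose values of $(p,q,q')(0)$ are
$$(r'(0),\lambda,0),\qquad(0,-1,0),\qquad(0,0,r'(0)),$$
respectively. For $Y_i$, put $u_i=p'(0)$, $\vartheta_i=\hat b(0)$ and $v_i=\hat b'(0)$. These are smooth functions of $(\lambda,\epsilon)$ itself, so they have ordinary Taylor expansions.

At $\lambda=0$ the solutions $Y_1$ and $Y_3$ are the translation mode $(p,q)=(r',r\psi)$ and the phase mode $(0,r)$. For these, $\hat b=\hat\psi$ and $\hat b=1$. Hence, at $\lambda=0$,
$$u_1=0,\qquad \vartheta_1=\psi_0,\qquad v_1=\hat\psi'(0)=(k-\psi_0)(m+h),\qquad \vartheta_3=1,\qquad v_3=0.$$

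At $\lambda=\epsilon=0$, the $(p,q)$ components are
$$Y_2=(0,x\Phi-1),\qquad\partial_\lambda Y_1=(0,1),\qquad\partial_\epsilon Y_1=(0,\Phi\psi_1),\qquad\partial_\lambda Y_3=(\tfrac12(x\Phi)',0).$$
The $\lambda$-derivatives are verified with $L_-1=\Phi'$ and $L_+(x\Phi)'=-2\Phi$. They are unique by Lemma 4.1.

At this parameter value, (4.2) shows that $\hat b$ is affine in $x$, and so is $\partial_\lambda\hat b$ for $Y_1$ and $Y_3$. Reading off the slopes at infinity gives $v_2=1$ and $\partial_\lambda v_1=\partial_\lambda v_3=0$. Therefore
$$\begin{aligned}\vartheta_1&=\psi_0+O(\lambda),&v_1&=(k-\psi_0)(m+h)+O(\lambda\tau),\\ \vartheta_2&=O(1),&v_2&=1+O(\tau),\\ \vartheta_3&=1+O(\lambda),&v_3&=O(\lambda\tau).\end{aligned}\tag{4.11}$$

To compute $u_1$ and $u_2$, we use Green's formula
$$p'(0)=-2\int_0^\infty\Phi'L_+p\,dx,$$
which holds for functions that are $O(e^{\omega x})$. Since $\partial_\epsilon r=0$ at $\epsilon=0$, the first equation of (3.1) is
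$$L_+p=\lambda(\epsilon dp-q)+\psi r(q/r)'+O(\epsilon^2)p.$$
Differentiate it at $\lambda=\epsilon=0$, using $\Phi'=1-\Phi^2$. For $Y_1$ we get
$$L_+\partial_\lambda p=0,\qquad L_+\partial_\lambda^2p=-2,\qquad L_+\partial_\lambda\partial_\epsilon p=d\Phi'-\psi_1/\Phi.$$
For $Y_2$ we get
$$L_+\partial_\lambda p=1-x\Phi,\qquad L_+\partial_\epsilon p=\psi_1/\Phi.$$
Now apply (2.4), together with $\int_0^\infty\Phi'^2=\frac23$ and $\int_0^\infty x\Phi\Phi'=\frac12$. The result is
$$u_1=2\lambda\big(\lambda+\epsilon(\gamma+\sigma)+O(\tau^2)\big),\qquad u_2=-\lambda-2\epsilon(\chi+\sigma)+O(\tau^2).\tag{4.12}$$

### 4.4. Calculations for the Evans function

The odd elements of $\mathcal X$ are the multiples of $Y_3$. The even ones are the combinations of $Y_1$ and $Y_2$ with $p'(0)=0$. By Lemmas 4.1 and 4.2, the odd and even eigenvalues are therefore the zeros of
$$E_o=v_3+M\vartheta_3,\qquad E_e=u_1(v_2+M\vartheta_2)-u_2(v_1+M\vartheta_1).$$
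Their product is an Evans function, so the orders of its zeros are algebraic multiplicities [1]. Both factors are real for real $\lambda$.

By (4.11), $E_o=M+O(\lambda\tau)$. If $k_*\ne0$, this gives $|E_o|\geq c_0\tau$. If $k_*=0$, then $E_o$ has the form (4.10), and since $m+h\geq0$ and $\operatorname{Re}z\ge0$ we get $|E_o|\ge c_0(m+h+|z|)$. Substituting (4.11) and (4.12) into $E_e$ completes the proof of the next statement.

**Lemma 4.3.** *In the half-disc $\operatorname{Re}\lambda\ge0$, $|\lambda|\le\delta$, the function $E_o$ has no zeros, except for a simple zero at $\lambda=0$ when the hole is a source. Furthermore,*
$$E_e=2\lambda\big(\lambda+\epsilon(\gamma+\sigma)\big)+\big(\lambda+2\epsilon(\chi+\sigma)+O(\tau^2)\big)\big[k(m+h)+\psi_0(M-m-h)\big]+O(\lambda\tau^2).\tag{4.13}$$

## 5. Location of the eigenvalues

We fix $\delta$ small and then apply Lemma 3.3. It remains to find the zeros of $E_e$ in the half-disc.

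### 5.1. Shelves of finite height

Let $k\ne0$ be fixed. By (2.2) and (2.5), $k(m+h)=2\epsilon\sigma+O(\epsilon^2)$. Also $\psi_0(M-m-h)=O(\epsilon\tau)$. Hence
$$E_e=2\big[\lambda^2+\epsilon(\gamma+2\sigma)\lambda+2\epsilon^2\sigma(\chi+\sigma)\big]+O(\tau^3).\tag{5.1}$$
So every zero is $\epsilon(\ell+o(1))$ for a root $\ell$ of (1.7). By Rouché's theorem, each root with $\operatorname{Re}\ell>0$ yields a zero.

If $\sigma>\sigma_c$, both lower coefficients of (1.7) are positive, and $E_e$ has no zeros in the half-disc. Suppose that $\sigma<\sigma_c$. If $\gamma+2\sigma<0$, the roots have positive sum. Otherwise there are two possibilities: either $0<\sigma<-\chi$, or $\sigma<0$ and $\chi+\sigma>\gamma+2\sigma\ge0$. In both cases the roots have negative product. This proves Theorem 1.2.

### 5.2. Small wavenumbers

Now let $k_*=0$. Then $\sigma=O(\mu^2)$, and the square bracket in (4.13) is $O(\epsilon\mu^2+\epsilon\sqrt{|\lambda|\tau})$. For $|\lambda|\ge K\epsilon\mu^2$ with $K\geq1$, it follows that
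$$E_e=2\lambda\Big[\lambda+\epsilon\gamma+O\big(\tau(\mu+|\lambda|+K^{-1/2})\big)\Big].\tag{5.2}$$
If $\gamma<0$, take $K\asymp\mu^{-2}$ and apply Rouché's theorem on a circle of radius $C\epsilon\mu$ about $-\epsilon\gamma$. This gives a simple real zero and proves part (i).

Next fix $K$ large and let $|\lambda|\le K\epsilon\mu^2$. In this region
$$2\epsilon\beta\lambda=z(z+2m)(1+O(\mu^2)).$$
By (2.5), $(k,\psi_0)=-(m,h)/(\epsilon J(\psi_0))$, and $J(\psi_0)=\Gamma+O(\mu)$. Substituting these relations and (4.10) into (4.13) gives
$$\frac\beta\gamma E_e=F(z)+O(\mu)\big(|z|^2+(m+|h|)|z|+m(m+h)\big),\tag{5.3}$$
where
$$F(z)=z^2+(2m-Ah)z-Am(m+h).$$

For the rest of the subsection assume $\gamma>0$. Then (5.2) excludes zeros with $|\lambda|\geq K\epsilon\mu^2$. Moreover, both $A$ and
$$A+2=\frac{2d(\gamma+2\beta/3)}{\gamma\Gamma}$$
have the sign of $\Gamma$.

*The case $\Gamma>0$.* For the source, $h=-m$, and (5.3) becomes
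$$\frac\beta\gamma E_e=z\big[z+(A+2)m+O(\mu)(|z|+m)\big].$$
Since $\operatorname{Re}z\ge0$, the only zero is a simple one at $\lambda=0$.

For every other hole $m+h>0$. Then (5.3) shows that $E_e<0$ for small positive $\lambda$, also when $m=0$. By (5.2), $E_e>0$ at $\lambda=K\epsilon\mu^2$. So there is a positive eigenvalue, and part (ii) is proved.

*The case $\Gamma<0<\psi_+$.* Here $h>0$, so $F=z^2+F_1z+F_0$ with $F_1\asymp m+h$ and $0\le F_0\le CF_1^2$. The roots of $F$ therefore lie in a fixed sector $|\arg(-z)|\le\pi/2-c_0$. For $\operatorname{Re}z\ge0$ this gives
$$|F|\ge c_0\big(|z|^2+(m+h)|z|+m(m+h)\big),$$
which dominates the error in (5.3). Hence $E_e\neq0$ for $\lambda\ne0$, and also at $\lambda=0$ if $m>0$. This proves part (iii).

*The case $\Gamma<0$, $\psi_+<0$.* Now $-m\le h<0$ and $m\asymp\epsilon\mu$. Put
$$a=-A>2,\qquad t=-\frac hm=\left|\frac{\psi_0}{k}\right|\in(0,1],\qquad \Lambda=\frac{2\epsilon\beta\lambda}{m^2},\qquad y=\sqrt{1+\Lambda}.$$
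The variable $\Lambda$ is bounded in our region, and (5.3) reads
$$\frac{\beta}{\gamma m^2}E_e=y^2-aty+a-1+O(\mu).\tag{5.4}$$

Both roots of the quadratic have positive real part. They are complex when $a^2t^2<4(a-1)$, a range that contains $at^2\le2$ because $a>2$. Complex roots satisfy
$$\operatorname{Re}\Lambda=\operatorname{Re}y^2-1=\tfrac12a(at^2-2).$$
When the roots are real, the larger is at least $\sqrt{a-1}>1$.

For $at^2\le2$ the roots are uniformly separated, so the quadratic has modulus at least $c_0(2-at^2)$ on $\operatorname{Re}\Lambda\geq0$. Thus $E_e$ has no zeros there if $at^2\le2-C\mu$. If $at^2\ge2+C\mu$, Rouché's theorem gives a zero with $\operatorname{Re}\Lambda>0$. Near $at^2=2$ this zero and its conjugate are close to $\pm i\sqrt{a(a-2)}$.

Since $t=\epsilon|\psi_+|(1+O(\mu))/|k|$, the threshold lies at $|k|=k_H+O(\epsilon^2)$. For the source, $t=1$ and $m=\epsilon^2\Gamma\psi_+(1+O(\epsilon))$. The root $y=a-1$ then gives (1.5). This completes the proof of Theorem 1.1.

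### 5.3. Weighted spaces and nonlinear stability

Fix a stable hole. Because $d>0$, the linearization is sectorial, and the real parts of the eigenvalues of the asymptotic matrix become large as $|\lambda|\to\infty$ in the right half-plane. At $\lambda=0$ the two small eigenvalues are $0$ and $P_0$, evaluated at the limiting wave train. Here $P_0<0$ for a sink and $P_0>0$ for a source.

For a sink, Lemma 3.1 and compactness give an $\eta_0>0$ with the following property. For every $\lambda$ with $\operatorname{Re}\lambda\ge0$, two eigenvalues have real part below $-\eta_0$, and the other two have nonnegative real part. So for $0<\eta<\eta_0$, the linearization minus $\lambda$ is Fredholm of index zero in $L^2$ with weight $\cosh\eta x$.

Its kernel is trivial for $\lambda\neq0$. It is also trivial for $\lambda=0$, where the decaying solution of (4.2) has $M=m+h$, and we have shown that $E_o(0)E_e(0)\ne0$. By sectoriality, the spectral bound is negative. The nonlinear terms are smooth and quadratically small on weighted $H^1$. The principle of linearized stability [8, Theorem 5.1.1] now gives Theorem 1.3(i). This use of weights for sinks follows [15].

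For a source, the same argument applies with the weight $\operatorname{sech}\eta x$. The two small eigenvalues are distinct at $\lambda=0$, so $E_o$ and $E_e$ continue analytically to a neighbourhood of the origin. There they are the Evans functions for the weighted problem. Each has a simple zero at the origin and no other zero in the closed right half-plane. This proves Theorem 1.3(ii).

### 5.4. Comparison with earlier approaches

For the regular wave, Theorem 1.4 of [11] asserts an $O(\epsilon)$ instability when $d_1+d_3+\frac45d_4<0$. It also asserts an $O(\epsilon^3)$ instability when $\psi_+>0$ and $\frac54d_1+d_3+2d_4>0$. Neither condition agrees with ours. For example, the source at $(d_1,d_3,d_4)=(1,\frac32,-1)$ is declared unstable there, and it is stable by Theorem 1.1(ii).

The calculation in [11] expands the Evans function in powers of $\epsilon$ and of the variable that we call $\kappa$, and it uses $\partial_\kappa=\partial_\lambda$. However, $\lambda$ is not a smooth function of $(\kappa,\epsilon)$ at the origin, and that identity holds only at $\epsilon=0$. One consequence is that the resulting polynomial does not vanish at $\kappa=m$. For a source, the translation and phase modes force a double zero there. In our calculation the core is expanded in $\lambda$, and $\kappa$ enters only through $M$.

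Three earlier results provide independent checks.

- For $d_4=0$ we have $A=-2$, so (5.3) has a double root at $\lambda=0$ for the source. Together with the zero of $E_o$, this is the triple zero eigenvalue required by the Nozaki–Bekki family [2, 14].
- To first order in $d_4$, the expression (1.5) equals $-\frac{32}{45}d_1d_4\Gamma^3\beta^{-2}\epsilon^3$. This is the leading term of the acceleration rate derived formally in equation (19) of [17].
- The adiabatic equation of [12], as reproduced in Section 5.5 of [11], gives the growth rate $-\gamma\epsilon$ of Theorem 1.1(i) when the background wavenumber is held at zero.

The combination $d_1+d_3+\frac65d_4$, quoted in [11] as the adiabatic stability criterion, equals $\frac32\chi$. By (4.12), it is the coefficient that couples the core to a disturbance of the background wavenumber.
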